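# Optimal adders with bounded fan-out

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size–depth trade-off for $n$-bit adders of fan-out two, over all two-input gates except XOR and XNOR. At linear size the optimal depth is $\log n+2\log\log n+O(1)$. The best previous bound was $\log n+O(\sqrt{\log n})$. With fan-out three, linear size allows depth $\log n+\log\log n+O(1)$. We prove that this depth is optimal at any size and fan-out, which was previously known only for monotone circuits. If XOR gates are allowed, our depth lower bounds lose an additive $\log\log\log n$. We also improve the best bounds for inputs with prescribed arrival times.

## 1. Introduction

Logarithms are binary. Gates have at most two inputs. Every gate, including inverters and repeaters (identity gates), counts towards size and depth. A circuit has *fan-out $f$* if every input and gate has at most $f$ outgoing wires, where an output counts as a wire.

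A circuit is *monotone* if it uses only AND, OR and repeaters. It is *XOR-free* if it uses neither XOR nor XNOR, so AND, OR, NOT, NAND and NOR are all allowed.

As usual, an *$n$-bit adder* computes the carries
$$c_0=0,\qquad c_{i+1}=g_i\vee(p_i\wedge c_i)\quad(0\le i<n)$$
from the generate and propagate signals $g_i,p_i$. Each carry is an *And-Or path*, that is, a function $x_1\circ_1(x_2\circ_2(\cdots x_m))$ with $\circ_i\in\{\wedge,\vee\}$.

### Previous results

**Fan-out two.** Held and Spirkl [HS] constructed adders of fan-out two, linear size and depth $\log n+O(\sqrt{\log n})$. I know of no smaller depth at fan-out two, at any size.

**Unbounded fan-out.** Grinchuk [G] achieved depth $\log n+\log\log n+O(1)$. Brenner and Silvanus [BS] achieved this depth with size $O(n\log n)$, and linear size with an extra $\log\log\log n$ in the depth. Armbruster's recent thesis [A] also treats near-optimum adders. I have not had access to its text and cannot exclude overlap, particularly with what Theorem 2 implies for unbounded fan-out.

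**Lower bounds.** Commentz-Walter [CW] proved that a monotone formula for $c_n$ with $L$ leaves and depth $d$ satisfies $Ld=\Omega(n\log^2n)$. Monotone adders therefore need depth $\log n+\log\log n-O(1)$. With negations, Commentz-Walter and Sattler [CWS] proved
$$Ld=\Omega(n\log n\,\log\log n/\log\log\log\log n).$$
From their work Khrapchenko [K] derived the depth bound $\log n+0.15\log\log\log n-O(1)$ over $\{\wedge,\vee,\neg\}$.

**Arrival times.** Suppose $x_i$ arrives at an integer time $a_i$. The *delay* is the maximum over $i$ of $a_i$ plus the number of gates on a longest path from $x_i$. It is at least $\log W$, where $W=\sum_i2^{a_i}$. For one And-Or path, Brenner and Hermann [BH] achieved delay $\log W+\log\log m+\log\log\log m+4.3$, with superlinear size and fan-out $O(\log m)$. They left open the construction of linear-size adders with this delay. At fan-out two, the best delay was $\log W+O(\sqrt{\log m})$, due to Spirkl (see [BH, Table 1]).

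### New results

**Theorem 1 (fan-out two).** There is a constant $C$ such that, for $D\ge\log n+\log\log n+C$, the minimum size of an XOR-free $n$-bit adder of fan-out two and depth at most $D$ is
$$\Theta\!\left(n+\frac{n^2\log^2n}{2^D}\right).$$
Monotone circuits attain this bound. In particular, the optimal depth at linear size is $\log n+2\log\log n+O(1)$.

**Theorem 2 (fan-out three).** There are monotone adders of fan-out three, size $O(n)$ and depth $\log n+\log\log n+O(1)$.

**Theorem 3 (lower bounds).**

(a) Every XOR-free circuit for $c_n$ has depth at least $\log n+\log\log n-O(1)$.

(b) Every circuit for $c_n$, with arbitrary gates, has depth at least $\log n+\log\log n-\log\log\log n-O(1)$.

(c) Every adder of fan-out two and depth $D$, with arbitrary gates, has size $\Omega\big(n^2\log^2n/(2^D\log\log n)\big)$.

**Theorem 4 (arrival times).** Let an And-Or path on $m\ge2$ inputs with integer arrival times be given.

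(a) It has a monotone circuit of fan-out two, size less than $4m$, and delay at most $\lceil\log W\rceil+\lceil\log(\log m+2)\rceil+3$.

(b) All its suffixes $x_i\circ_i(\cdots x_m)$ can be computed by one monotone circuit of size $O(m)$ and delay $\log W+\log\log m+O(1)$, with unrestricted fan-out. In particular, this holds for adders.

Theorems 1–3 also hold for circuits that compute the sum from the bits of the summands, with "monotone" replaced by "XOR-free". The conversion costs linear size and constant depth, and Section 5 covers such circuits directly.

For arbitrary gates, the theorems determine the coefficient of $\log\log n$ in the optimal depth. They leave an additive gap of $\log\log\log n$, which I have not closed.

### Method

The starting point is the idea of [BS]: run Grinchuk's recursion, but take all its long conjunctions and disjunctions from one shared AND tree and one shared OR tree. We give these two trees the same shape as the recursion tree. Every gate is then used at most twice, and the depth overhead is governed by the longest run of left edges. Further carries are obtained by copying the few gates that straddle a cut. For the lower bounds, we prove new size–depth trade-offs for formulas and then count paths.

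## 2. One And-Or path

Fix inputs $x_1,\dots,x_m$ and operations $\circ_1,\dots,\circ_{m-1}$. Put $\circ_m=\vee$ and
$$y_{m+1}=0,\qquad y_i=x_i\circ_i y_{i+1}.$$
For $x=(g_{n-1},p_{n-1},\dots,g_1,p_1,g_0)$ with alternating operations, the carries are $y_1,y_3,\dots,y_{2n-1}$.

We use constants freely. They can be removed at the end, because an AND or OR gate with a constant input is a repeater or a constant. This does not increase size, depth or fan-out.

For $\diamond\in\{\wedge,\vee\}$, let $\bar\diamond$ be the other operation, and let $e(\diamond)$ be the neutral element of $\diamond$. For an interval $I=[i,j]$, define
$$F_I(z)=x_i\circ_i(\cdots(x_j\circ_jz)).$$
Let $S_I^\diamond$ be the $\diamond$-product of those $x_l$, $l\in I$, with $\circ_l=\diamond$. Then
$$F_I(z)=F_I(e(\diamond))\ \diamond\ \big(S_I^{\bar\diamond}\ \bar\diamond\ z\big).\tag{1}$$
To check this for $\diamond=\vee$, note that $F_I$ ignores $z$ if $S_I^\wedge=0$, and that $F_I(z)=F_I(0)\vee z$ if $S_I^\wedge=1$. The other case is dual.

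### 2.1 The circuit of a tree

Let $T$ be an ordered tree with leaves $1,\dots,m$, whose inner nodes have one or two children. As a subscript, a node stands for its interval of leaves. A *left edge* joins a node with two children to the first of them, its *left child*. Call $T$ *$h$-limited* if no downward path has $h+1$ consecutive left edges.

We label each node $v$ with a triple $(\diamond,b,\sigma)$, consisting of an operation, a bit and a *side signal*, and define
$$H_v=\sigma\diamond F_v(b).$$
The root has label $(\vee,0,0)$, so $H_{\rm root}=y_1$. Suppose $v$ has label $(\diamond,b,\sigma)$.

- If $v$ has children $u,w$, in this order, label $u$ with $(\diamond,e(\diamond),\sigma)$ and $w$ with $(\bar\diamond,b,S_u^{\bar\diamond})$. By (1), $H_v=H_u\diamond H_w$. This is Grinchuk's alternating split.
- If $v$ has one child $u$, label it with $(\diamond,b,e(\diamond))$. Then $H_v=\sigma\diamond H_u$.
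- If $v$ is the leaf $i$, then $H_v=\sigma\diamond(x_i\circ_ib)$. Here $x_i\circ_ib$ equals $x_i$ if $b=e(\circ_i)$, and is constant otherwise.

The circuit $\mathcal C(T)$ has three gates $H_v,S_v^\wedge,S_v^\vee$ at each node $v$. The $H$-gates use the equations above. Each $S$-gate combines the corresponding gates of the children. At a leaf, it repeats the input or is constant.

There are three kinds of wires:

1. wires from $x_i$ to gates at leaf $i$;
2. wires from a gate to the corresponding gate of the parent node;
3. for each left child $u$, one *side wire* from an $S$-gate of $u$ to a gate $H_z$.

In the third kind, $z$ is reached from the sibling of $u$ by following left edges for as long as possible. If $T$ is $h$-limited, then
$$0\le\operatorname{depth}(z)-\operatorname{depth}(u)\le h.\tag{2}$$
A path uses at most one side wire. Hence
$$\text{every path from }x_i\text{ has at most }\operatorname{depth}(i)+h+2\text{ gates.}\tag{3}$$

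### 2.2 Choosing the tree

Throughout Sections 2–4, put
$$\lambda=\lceil\log m\rceil+2,\qquad h=\lceil\log\lambda\rceil-1.$$
Thus $h\ge1$ and $\lambda\le2^{h+1}<2\lambda$.

Call a word in $\{0,1\}^\lambda$ *good* if it does not contain $0^{h+1}$. Any other word starts with $0^{h+1}$ or contains $10^{h+1}$. The fraction of such words is at most
$$2^{-h-1}+(\lambda-h-1)2^{-h-2}\le\lambda2^{-h-2}\le\tfrac12.$$
So there are at least $2^{\lambda-1}$ good words. Any trie of prefixes of good words is $h$-limited.

The following is a run-length-limited version of Gilbert–Moore coding [GM].

**Lemma 5.** There is an $h$-limited tree of height at most $\lambda$ such that $a_i+\operatorname{depth}(i)\le\lceil\log W\rceil+3$ for all $i$.

*Proof.* Put $\alpha=\lceil\log W\rceil+3-\lambda$ and $\omega_i=2^{\max(a_i-\alpha,0)}$. Then $\sum_i\omega_i\le2^{\lambda-3}+m$.

List the good words lexicographically. Assign to $i$ the word of rank $r_i$, where
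$$r_1=1,\qquad r_{i+1}=r_i+\omega_i+\omega_{i+1}-1.$$
These words exist, since $r_m\le2\sum_i\omega_i-m\le2^{\lambda-2}+m\le2^{\lambda-1}$.

Truncate word $i$ to length $\lambda-\log\omega_i$. The good words with this prefix are consecutive in the list, and there are at most $\omega_i$ of them. Every other assigned rank differs from $r_i$ by at least $\omega_i$, so no other assigned word has this prefix.

The truncated words are therefore prefix-free and in the right order. In their trie, leaf $i$ has depth $\lambda-\log\omega_i\le\lambda+\alpha-a_i$. ∎

*Proof of Theorem 4(a).* Take $\mathcal C(T)$ for the tree of Lemma 5. At leaves and one-child nodes, bypass all $S$-gates and those $H$-gates that read no side wire. All these gates are repeaters or constants.

There remain $3(m-1)$ gates at two-child nodes and $m-1$ gates that read side wires. A path from $x_i$ now has at most $\operatorname{depth}(i)+h+1$ gates, which gives the stated delay.

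Each $H$-gate has fan-out at most one, and each $S$-gate at most two. For an input $x_i$, let $u$ be the highest node whose only leaf is $i$. Then $x_i$ can feed one $S$-gate, one $H$-gate by way of leaf $i$, and the side wire of $u$. The side wire exists only if $u$ is a left child, say of a node with operation $\diamond$. In that case leaf $i$ has bit $e(\diamond)$. The second use of $x_i$ then requires $\circ_i=\diamond$, while the third requires $\circ_i=\bar\diamond$. So $x_i$ has fan-out at most two. ∎

## 3. All carries

Let $T$ be $h$-limited and of height at most $\lambda$. Then $\mathcal C(T)$ has $O(m)$ gates.

**Cuts.** The *span* of a vertex of $\mathcal C(T)$ is the smallest interval containing every $i$ such that $x_i$ has a path to that vertex. The description of the wires gives the following fact.

> **Span bound.** The span of a gate at node $v$ lies within the interval of the ancestor $h+1$ levels above $v$, or of the root if $v$ has no such ancestor.

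Say that $s$ *cuts* a gate if its span contains both $s-1$ and $s$. In that case the ancestor in the span bound is an ancestor of leaf $s$. So $s$ cuts at most $3(\lambda+1)2^{h+2}=O(\lambda^2)$ gates.

Substituting $e(\circ_i)$ for $x_i$, for all $i<s$, turns $y_1$ into $y_s$. A vertex not cut by $s$ either keeps its function or becomes constant. We can therefore compute $y_s$ by adding one copy of each gate cut by $s$. For each predecessor, the copy reads that predecessor's copy, the original predecessor, or a constant, as appropriate.

We do this for several values of $s$. An original gate and its copies are called its *versions*. Every path in the enlarged circuit projects to a path in $\mathcal C(T)$, so (3) still holds.

**Blocks.** As in [BS], we finish block by block. Partition $[1,m]$ into intervals of length at most $k$, where $k\ge2$, and cut at the start of each. For $i$ in a block $[s,t]$, identity (1) gives
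$$y_i=F_{[i,t]}(0)\vee\big(S^\wedge_{[i,t]}\wedge y_{t+1}\big).\tag{4}$$
The *local signals* $\big(F_{[i,t]}(0),S^\wedge_{[i,t]}\big)$ are suffix products under the associative operation $(g,p)(g',p')=(g\vee(p\wedge g'),\,p\wedge p')$.

We use two standard results:

- All suffix products of $k$ elements can be computed with $O(k)$ operations in depth $O(\log k)$ [LF].
- Inserting repeaters turns a circuit of size $Z$ and depth $d$ with $q$ outputs into one of fan-out two, size $O(Z+q)$ and depth $O(d+\log q)$ [HKP].

So the local signals of all blocks have a monotone circuit of fan-out two, size $O(m)$ and depth at most $C_0\log k$, for an absolute constant $C_0$.

*Proof of Theorem 4(b).* Use the tree of Lemma 5 and $k=\lambda^2$. Call $x_i$ *late* if $2^{a_i}>W/k^{C_0}$. There are fewer than $k^{C_0}$ late inputs. Choose $O(m/k+k^{C_0})$ blocks of length at most $k$ such that each late input forms its own block. The total size is
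$$O\big(m+(m/k+k^{C_0})\lambda^2\big)=O(m).$$

A singleton block needs no gates for its local signals. In every other block, the inputs arrive by time $\log W-C_0\log k$. So all local signals are ready by time $\log W$. By (3), the signals $y_{t+1}$ are ready by time $\lceil\log W\rceil+h+5$. Equation (4) adds two levels. ∎

## 4. Bounding the fan-out

We duplicate gates, so that signals are distributed while they are being computed. Held and Spirkl [HS] use such duplication and trace it to Lupanov. We need it in the following general form.

**Lemma 6.** Let $f\ge2$. Give the vertices of a circuit integer times $t(v)$, zero at the inputs and strictly increasing along wires. Give them also integer demands $\delta(v)\ge0$. In reverse topological order, define
$$\kappa(v)=\delta(v)+\Big\lceil\sum_{v\to w}\kappa(w)f^{\,t(v)-t(w)}\Big\rceil.$$
Then there is a circuit of fan-out $f$ and size $O(\sum_v\kappa(v))$ which, given $\kappa(x)$ separate copies of each input $x$, delivers each $v$ on $\delta(v)$ output wires at depth at most $t(v)$. It uses only the original gate types and repeaters.

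*Proof.* Make $\kappa(v)$ clones of $v$, and reserve $\delta(v)$ of them for outputs. Regard each remaining clone as the root of an infinite $f$-ary tree. Every clone of a successor $w$ requests a vertex of this forest at depth $t(w)-t(v)$.

Serve the requests in order of increasing depth. By Kraft's inequality and the definition of $\kappa(v)$, they can be given distinct vertices, none an ancestor of another. Route the signals along the corresponding paths, with a repeater at each non-root vertex where the paths branch.

By induction, every clone of $w$ has depth at most $t(w)$. There are no more repeaters than requests, and there are at most $2\sum_w\kappa(w)$ requests in total. ∎

*Proof of Theorem 2 and of the upper bound in Theorem 1.* Let $m=2n-1$ be large; ripple-carry adders handle bounded $m$. Let $f\in\{2,3\}$, and fix an integer $r$ with $0\le r\le h+1$.

Let $T$ be the trie of the first $m$ good words, so all leaves have depth $\lambda$. Let $k$ be the power of two with $\lambda^3\le k<2\lambda^3$. Use blocks of length $k$, except possibly the last, and enlarge $\mathcal C(T)$ by cutting at their starts. By the span bound, a gate at a node of depth $j$ has at most $2+R2^{-j}$ versions, where
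$$R=2^{\lambda+h+1}/k\le2^{\lambda+1}/\lambda^2.$$

Apply Lemma 6 to the enlarged circuit as follows. At a node of depth $j$, all versions of the $S$-gates get time $\lambda-j+1$, and all versions of the $H$-gate get time $\lambda-j+h+2$. By (2), times increase along wires. Each version of $H_{\rm root}$ has demand $k/2^r$, and all other demands are zero. The total demand is at most $Q=2^{\lambda-r}$.

**Counting clones.** For a gate $\beta$ of $\mathcal C(T)$, let $M(\beta)$ be the sum of $\kappa$ over its versions. Each version of a successor of $\beta$ reads at most one version of $\beta$, and each ceiling adds at most one. So, for $\beta$ at a node of depth $j$,
$$M(\beta)\le2+R2^{-j}+\sum_{\beta\to\gamma}M(\gamma)f^{\,t(\beta)-t(\gamma)},\tag{5}$$
with an extra term $Q$ if $\beta=H_{\rm root}$.

An $H$-gate feeds only the $H$-gate of its parent. Induction on the depth $j$ of $v$ therefore gives
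$$M(H_v)\le4+(j+1)R2^{-j}+Qf^{-j}.\tag{6}$$

Consider a side wire from depth $j$ to depth $j+i$, where $0\le i\le h$ and $j+i\le\lambda$. By (6) and $2^{h+1}\ge\lambda$, it contributes at most
$$f^{\,i-h-1}\Big(4+(\lambda+1)R2^{-j-i}+Qf^{-j-i}\Big)\le2+2R2^{-j}+Qf^{-j}/\lambda$$
to (5). An $S$-gate feeds only its parent's gate and at most one side wire. A second induction on $j$ gives
$$M(S_v^\diamond)\le8+(j+1)\big(3R2^{-j}+Qf^{-j}/\lambda\big).$$

Thus every gate at a node of depth $j$ satisfies
$$M(\beta)=O\big(1+2^{\lambda-j}/\lambda+Qf^{-j}\big).\tag{7}$$
At $j=\lambda$ this is $O(1)$. Each input is therefore needed in only $O(1)$ copies. A constant-size repeater tree supplies these, together with one more copy for the local signals.

There are at most $3\cdot2^j$ gates at nodes of depth $j$. Summing (7) bounds the size by
$$O\Big(m+Q\sum_{j=0}^{\lambda}(2/f)^j\Big).\tag{8}$$

**Finishing the blocks.** Extend each output wire of the cloned circuit by a binary repeater tree of depth $r$. This costs $O(m)$ gates and supplies $k$ wires for each signal $y_{t+1}$ in (4). The local signals have depth $O(\log\log m)$. Applying (4) gives all the $y_i$, with fan-out $f$, size (8) and depth
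$$\lambda+h+r+O(1)=\log n+\log\log n+r+O(1).$$

For $f=3$ and $r=0$, the size is $O(n)$. This proves Theorem 2.

For $f=2$, the size is $O(n+2^{-r}n\log n)$. With $C$ large enough, the choice
$$r=\min\{h+1,\ \lfloor D-\log n-\log\log n-C\rfloor\}$$
gives the upper bound in Theorem 1. ∎

## 5. Lower bounds

Consider positions $1,\dots,N$, where $N\ge4$, each with a state in $\{*,0,1\}$. A *formula* is a binary tree of two-input gates in which each leaf is a Boolean function of the state of one position. A node *reads* the positions of the leaves below it. The formula *computes priority* if it outputs the first state different from $*$, whenever there is one. Such a formula reads every position. If it has $L$ leaves and depth $d$, then $N\le L\le2^d$.

The carry $c_N$ computes priority. List the bit positions from the most significant down, and encode $*,0,1$ as $(g,p)=(0,1),(0,0),(1,0)$. For a circuit on the bits of the summands, use the pairs $(0,1),(0,0),(1,1)$ instead, and set all higher bits to zero. Sum bit $N$ then equals $c_N$.

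We may assume that our circuits have no constants and that each gate depends on all its inputs. Unfold the circuit at the output $c_N$ and absorb the one-input gates. This gives a priority formula, of no greater depth, whose leaves correspond to the paths from inputs to that output. A leaf for a fixed input is treated as a constant function of position 1. If the circuit is XOR-free, De Morgan's laws make every gate of the formula an AND or an OR.

### 5.1 XOR-free formulas

The next proof eliminates subformulas by restrictions, in the spirit of Fischer, Meyer and Paterson [FMP]. It exploits the fact that positions after all unfixed positions can be set arbitrarily without making the output constant.

**Proposition 7.** An AND/OR formula with $L$ leaves and depth $d$ that computes priority satisfies
$$Ld\ge\tfrac1{168}\,N\log^2(N/2).$$

*Proof.* Put $s=2L/N$, and fix an integer $b\ge1$. We maintain a nonempty set $I$ of *live* positions, fixed states for all other positions, and a *frontier* of nodes, none an ancestor of another. There are two invariants:

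1. Every fixed position before $\max I$ has state $*$.
2. On inputs consistent with the fixed states, the values of the frontier nodes determine the output.

By the first invariant the output is not constant. So the frontier is never empty.

Initially the frontier is the root, and $I$ consists of the positions that occur in at most $s$ leaves. All other positions are fixed to $*$. Thus $|I|\ge N/2$.

To *shrink to* $J\subseteq I$ means to fix $I\setminus J$ to $*$. The invariants also survive if the newly fixed positions after $\max J$ receive arbitrary states. The *controlling value* of a gate is $0$ for AND and $1$ for OR.

While $M=|I|\ge2$, perform the following round. Write $I(v)$ for the set of live positions read by $v$. From each frontier node $v=v_0$, walk down through nodes $v_1,v_2,\dots$, always choosing a child that reads at least as many live positions as its sibling. Stop after $b$ steps or at a leaf. Let $w_k$ be the sibling of $v_k$, and put $\theta_k=4^{k-b-2}M$. Note that
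$$\sum_{j<k}\theta_j\le\theta_k/3,\qquad\sum_{k\le b}\theta_k\le M/12.$$

**Case 1: on some walk, $|I(w_k)|\ge\theta_k$ for some $k$.** Take one such walk, starting at $v$, and the least such $k$ on it. Put
$$X=\bigcup_{j<k}I(w_j),\qquad U=I(v_k)\setminus X,\qquad V=I(w_k)\setminus X.$$
Then $|U|,|V|\ge2\theta_k/3$. Once $X$ is fixed, the values of $v_k$ and $w_k$ determine that of $v$.

*(1a) Suppose $|U\cap V|\ge\theta_k/3$.* Shrink to $U\cap V$, and replace $v$ in the frontier by $v_k$ and $w_k$. Call this a *split* at $v_{k-1}$.

*(1b) Otherwise,* the disjoint sets $U\setminus V$ and $V\setminus U$ each have at least $\theta_k/3$ elements. By comparing their medians, choose a subset $B$ of one and a subset $A$ of the other, each of size at least $\theta_k/6$, such that all of $B$ precedes all of $A$. Shrink to $A\cup B$.

Now one child $u$ of $v_{k-1}$ depends only on $A$, and the other depends only on $B$. If $u$ is constant, shrink to $A$, which makes both children constant. If not, fix $A$ so that $u$ has the controlling value of $v_{k-1}$, and keep $B$ live. Either way $v$ becomes constant. *Delete* it from the frontier.

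**Case 2: $|I(w_k)|<\theta_k$ throughout every walk.** For each frontier node $v$, the set $X_v=\bigcup_kI(w_k)$ has at most $M/12$ elements. Let $B$ be the first $\lfloor M/2\rfloor$ live positions, and let $A=I\setminus B$. Use the first of the following subcases that applies.

*(2a) The walk from some $v$ ends at a leaf.* Shrink by removing $X_v$ and the position of that leaf. Then $v$ is constant, and we delete it. At least $11M/12-1\ge M/4$ positions stay live.

*(2b) On the walk from some $v$, some $w_k$ is a nonconstant function of $A$ when all of $B$ has state $*$.* Fix $A$ so that this function takes the controlling value of $v_{k-1}$. Fix $B\cap X_v$ to $*$.

Every position of $B$ read by $w_k$ now has state $*$, so $w_k$ has the controlling value. The nodes $w_1,\dots,w_{k-1}$ are constant too. Hence $v$ is constant, and we delete it. At least $\lfloor M/2\rfloor-M/12\ge M/4$ positions stay live.

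*(2c) Otherwise,* shrink to $A$. Every sibling $w_k$ on every walk becomes constant. Replace *every* frontier node $v$ by the end $v_b$ of its walk. Call this a *descent*. At least $M/2$ positions stay live.

**Counting rounds.** After $t$ descents, every frontier node has depth at least $tb$. So there are at most $d/b$ descents.

Splits occur at distinct gates, and a surviving position is read by both children of each of them. A position that survives $t$ splits therefore occurs in at least $t+1$ leaves. So there are at most $s$ splits. Since the frontier starts with one node and is never empty, there are at most $s$ deletions.

The process thus ends, with $|I|=1$. A split or deletion keeps at least a fraction $4^{-b-1}/6\ge2^{-2b-5}$ of the live positions, and a descent keeps at least half. With $\ell=\log(N/2)$, we obtain
$$\ell\le2s(2b+5)+d/b\le14sb+d/b.$$
Choose $b=\lceil2d/\ell\rceil$. Since $d\ge\ell$, we have $b\le3d/\ell$. Hence $\ell/2\le42sd/\ell$, which is the claim. ∎

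### 5.2 Arbitrary gates

Here we show that a small, shallow formula treats some two positions symmetrically. The argument is related to Pudlák's proof of the Hodes–Specker theorem [P], but the depth bound lets us use pigeonhole in place of Ramsey's theorem.

**Proposition 8.** A formula with arbitrary two-input gates, $L$ leaves and depth $d$ that computes priority satisfies
$$L\ge\frac{N\log(N/2)}{8\log(14(d+1))}.$$

*Proof.* XOR the value of each node with its value on the all-$*$ input. Every gate becomes one of the eight functions $\gamma$ with $\gamma(0,0)=0$. Every leaf becomes one of the four functions $\varphi$ with $\varphi(*)=0$. The root computes priority or its negation.

If $v$ reads $i$, let $\varphi_{v,i}$ be the function of the state of $i$ computed at $v$ when all other positions have state $*$. Define a term $\tau(v,i)$, the *signature*, recursively.

- At a leaf, it is the symbol $\varphi_{v,i}$.
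- If both children $u,w$ read $i$, it is $\gamma(\tau(u,i),\tau(w,i))$, where $\gamma$ is the gate at $v$.
- If only the child $u$ reads $i$, it is $\mathrm{pass}(\tau(u,i))$ when $\varphi_{v,i}=\varphi_{u,i}$, and $\mathrm{stop}(\tau(u,i))$ otherwise.

In the last case the other child has value $0$. So a stop means that $\varphi_{u,i}\not\equiv0$ and $\varphi_{v,i}\equiv0$. In particular, $\tau(v,i)$ determines $\varphi_{v,i}$.

*Claim.* Suppose $i\ne j$ and $\tau(v,i)=\tau(v,j)$. If all other positions have state $*$, then exchanging the states $z_i,z_j$ of $i$ and $j$ does not change the value of $v$.

We use induction. The node $v$ is not a leaf, since it reads two positions. If both children read $i$, then both read $j$, and the claim follows from the claim for the children. If only one child reads $i$ and the same child reads $j$, the claim follows from the claim for that child, because the other child is $0$.

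Otherwise $i$ and $j$ are read by different children, with equal signatures there. Up to the order of the arguments, $v$ then computes $\gamma(\varphi(z_i),\varphi(z_j))$ for a single function $\varphi$. If $\varphi\equiv0$, this is constant. If not, the common outer symbol, pass or stop, shows that $\gamma(1,0)=\gamma(0,1)$. So $\gamma$ is symmetric, and the claim follows.

Exchanging the states $0$ and $1$ of two positions, with all others $*$, changes priority. So all positions have distinct signatures at the root.

At least $N/2$ positions occur in at most $s=2L/N$ leaves. The signature of such a position has at most $s$ leaf symbols and $s-1$ binary symbols. It has at most $2s-1$ stops, because each maximal chain of unary symbols contains at most one.

In prefix notation, such a signature therefore has at most $4s$ symbols other than pass. Each is one of 13 symbols and is preceded by a run of at most $d$ passes. Hence
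$$N/2\le\big(13(d+1)+1\big)^{4s}\le\big(14(d+1)\big)^{8L/N}.\qquad∎$$

### 5.3 From formulas to adders

*Proof of Theorem 3 and of the lower bound in Theorem 1.* Let the circuit have size $Z$ and depth $D$. Since $c_n$ depends on at least $n$ inputs, $Z\ge n-1$. All the claims follow immediately if $D>2\log n$, so assume $D\le2\log n$.

For $n/2\le N\le n$, let $L_N$ be the number of paths from inputs to the output $c_N$. Propositions 7 and 8 give
$$L_N=\begin{cases}\Omega(n\log n)&\text{for XOR-free circuits,}\\ \Omega(n\log n/\log\log n)&\text{for arbitrary circuits.}\end{cases}\tag{9}$$
Since $L_n\le2^D$, parts (a) and (b) of Theorem 3 follow.

Now suppose the circuit is an adder of fan-out two. We count pairs consisting of an input–output path and a gate on it.

Let $v$ be a gate, and suppose a longest path from an input to $v$ has $t$ gates, including $v$. At most $2^t$ paths lead from inputs to $v$. At most $D-t$ gates follow $v$ on any path, so at most $2^{D-t+1}$ paths lead from $v$ to output wires. Thus each gate lies on at most $2^{D+1}$ input–output paths.

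On the other hand, the leaf depths of a binary tree with $L_N$ leaves sum to at least $L_N\log L_N$. Consequently
$$Z\cdot2^{D+1}\ \ge\sum_{n/2\le N\le n}L_N\log L_N.$$
By (9), the right side is $\Omega(n^2\log^2n)$ for XOR-free circuits and $\Omega(n^2\log^2n/\log\log n)$ in general. Together with $Z\ge n-1$, this completes the proofs of Theorems 1 and 3. ∎
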